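\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\supp}{{\rm supp}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\capa}{{\rm cap}}
\newcommand{\rmax}{\mathop{\widetilde{\max}}}
\renewcommand{\Re}{\mathop{\rm Re}}

\title{Scalar potentials, extension of H\"older currents and Green currents of horizontal-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

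\maketitle

\begin{abstract}
We show that a positive closed $(p,p)$-current on a compact K\"ahler manifold has H\"older continuous super-potentials if and only if it is locally bounded above by $(\ddc u)^p$, with $u$ plurisubharmonic and H\"older continuous. This property can be tested on algebraic sets of dimension $p-1$. A current with this property on a convex domain extends from any compact subset to the projective space, and the extension is smooth outside the domain. The results apply to the Green currents of horizontal-like maps with a dominant degree.
\end{abstract}

\section{Introduction}

The aim of this paper is to show that, in the H\"older category, positive closed currents of any bidegree are controlled by plurisubharmonic (p.s.h.) functions. We then use these functions to extend currents.

In \cite{DS06}, Dinh and Sibony constructed the Green currents of a horizontal-like map. A potential of such a current is a form. One cannot take the maximum of two forms or look at their sublevel sets, so most of pluripotential theory is unavailable. Dinh and Sibony worked instead on the cone of currents itself, using structural discs. This led to the theory of super-potentials \cite{DS09,DS10}, in which a current is described by a function on an infinite-dimensional space of currents. The regularity met in dynamics is the H\"older continuity of this function. It holds for the Green currents of automorphisms of compact K\"ahler manifolds \cite{DS10}, and for those of horizontal-like maps with a dominant degree \cite{BDR}.

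There is an elementary source of examples. Call a positive closed $(p,p)$-current $T$ a {\it H\"older current} if locally
\begin{equation} \label{eq_intro}
T\leq (\ddc u)^p \quad \mbox{with } u \mbox{ p.s.h. and H\"older continuous.}
\end{equation}
On a compact K\"ahler manifold, such a current has H\"older continuous super-potentials, by \cite{DS10} and the domination principle of Dinh--Nguy\^en--Vu \cite{DNV}. Our main result is the converse: {\it every positive closed current with H\"older continuous super-potentials satisfies} (\ref{eq_intro}) (Theorem \ref{th_kahler}). The function $u$ can be viewed as a scalar potential of $T$.

Let $k$ be the dimension. For $p=1$ the result is classical. For $p=k$ it is the theorem of Dinh and Nguy\^en \cite{DN}; see also \cite{DDGHKZ,Kolodziej}. Their proof starts from the solution of the Monge--Amp\`ere equation with right hand side $T$. To our knowledge, the result is new for every $1<p<k$.

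The theorem is in fact local and comes with a geometric criterion (Theorem \ref{th_main}). Let $T_\delta$ be the convolution of $T$ at scale $\delta$ in a chart, and let $\Lambda$ be the contraction with the Euclidean K\"ahler form. Then $T$ is a H\"older current if and only if, in small charts and for some $\alpha>0$,
$$\delta^2\int_{Z\cap B}\Lambda T_\delta\leq c\,\delta^\alpha\deg Z$$
for all algebraic sets $Z$ of pure dimension $p-1$, where $B$ is a fixed ball. The left hand side measures the flux of $T$ through ribbons of width $\delta$ along $Z$. When $p=1$, the sets $Z$ are finite and this is the usual condition on the mass of $T$ in small balls.

In Section \ref{sec_extension} we consider the propagation of singularities. Demailly \cite{Demailly85} proved that a positive closed current of sufficiently low density on a Runge domain extends to $\C^k$, smoothly away from the domain. His conditions are optimal in bidegree $(1,1)$. We show that, in any bidegree, {\it a H\"older current on a convex domain agrees near a given compact set with a H\"older current on $\P^k$ which is smooth outside the domain} (Theorem \ref{th_extension}). So the local calculus of these currents reduces to the calculus on $\P^k$ of \cite{DS09}. In particular, the Green currents of a horizontal-like map with a dominant degree, even a transcendental one, are restrictions of global currents on each relatively compact subdomain (Theorem \ref{th_green}).

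To construct $u$, we replace (\ref{eq_intro}) by the scalar inequality
\begin{equation} \label{eq_intro_trace}
T\wedge(\ddc u)^{k-p}\leq(\ddc u)^k.
\end{equation}
For smooth data, equations of this type were studied by Fang and Ma \cite{FangMa}; the case $p=1$ is the $J$-equation. We solve (\ref{eq_intro_trace}) successively for $T_{1/4},T_{1/8},\ldots$ Since there are infinitely many steps, we cannot afford to lose a constant factor at each of them. In Section \ref{sec_energy} we obtain the next solution from the previous one by lowering an energy between two obstacles, with a loss as small as we wish. The two solutions are close in energy, hence close outside a set whose volume is smaller than any power of the scale. A convolution then makes them uniformly close.

Several ingredients are borrowed. The variational setting is that of Berman, Boucksom, Guedj and Zeriahi \cite{BB,BBGZ}. The convexity of the energy along geodesics goes back to Chen \cite{ChenJ} for $p=1$; see also Collins--Sz\'ekelyhidi \cite{CS}. The use of capacity follows Ko\l odziej \cite{Kolodziej}. Criteria for the regularity of super-potentials by integrals near the diagonal appear in \cite{DNV} and, in a local setting, in Ahn \cite{Ahn}. We do not treat super-potentials which are only continuous, and we do not claim that our H\"older exponents are optimal.

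\section{H\"older currents} \label{sec_holder}

In this section we fix the notation and collect some elementary tools. We write $\ddc:=i\partial\dbar$ and $\beta:=\ddc\|z\|^2$. The ball of center $0$ and radius $r$ in $\C^k$ is denoted by $B_r$. Throughout, $1\leq p\leq k$ and $q:=k-p$. Positive always means strongly positive, and $R\leq R'$ means that $R'-R$ is positive. The letter $c$ denotes constants which may change from line to line.

We use freely the Bedford--Taylor theory of locally bounded p.s.h. functions: convergence theorems, the comparison principle and the Chern--Levine--Nirenberg (CLN) inequality \cite{BT,DemaillyBook,GZ}. Note that $(\ddc(u+v))^p\geq(\ddc u)^p+(\ddc v)^p$ for such functions.

\begin{definition} \rm
A positive closed $(p,p)$-current $T$ on a complex manifold is a {\it H\"older current} if every point has a neighbourhood on which $T\leq(\ddc u)^p$ for some H\"older continuous p.s.h. function $u$.
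\end{definition}

\noindent
{\bf $\bullet$ Gluing p.s.h. functions.}
Fix a smooth convex function $\vartheta$ on $\R$ with $\vartheta(t)=\max(t,0)$ for $|t|\geq1$, and put $\rmax(x,y):=y+\vartheta(x-y)$. If $v,w$ are p.s.h., so is $\rmax(v,w)$. If they are also smooth, then at each point $\ddc\rmax(v,w)$ is at least a convex combination of $\ddc v$ and $\ddc w$.

Let $1\leq r<r'\leq4$ and $N\geq1$. Choose constants $0<A,A'\leq cN/(r'-r)$ such that $\ell:=A\log(1+\|z\|^2)-A'$ is at most $-N-1$ on $B_r$ and at least $N+1$ outside $B_{(r+r')/2}$. If $w$ is p.s.h. on $B_{r'}$ and $|w|\leq N$, define
\begin{equation} \label{eq_star}
w^*:=\rmax(w,\ell)\ \mbox{ on } B_{r'},\qquad w^*:=\ell\ \mbox{ outside } B_{r'}.
\end{equation}
This function is p.s.h. on $\C^k$. It is equal to $w$ on $B_r$ and to $\ell$ outside $B_{(r+r')/2}$, and $|w^*|\leq cN/(r'-r)$ on $B_5$. The operation preserves order, smoothness and H\"older bounds. If $w$ is smooth and strictly p.s.h., then $\ddc w^*$ extends to a K\"ahler form on $\P^k$. By an affine change of coordinates, the construction applies to any two concentric balls.

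Adding finitely many such functions, we see that a H\"older current on an open subset of $\C^k$ is bounded near any compact set by $(\ddc u)^p$, with $u$ p.s.h. and locally H\"older continuous on $\C^k$.

\bigskip

\noindent
{\bf $\bullet$ Smoothing and potentials.}
Let $\rho$ be a smooth radial probability density, positive on $B_1$ and zero elsewhere. Put $\rho_\delta(z):=\delta^{-2k}\rho(z/\delta)$, and $T_\delta:=T*\rho_\delta$ for a current $T$. We have $\rho_\delta\geq c^{-1}\delta^{-2k}$ on $B_{3\delta/4}$. Hence, if $T$ is positive and $\|x-y\|\leq\delta/4$,
\begin{equation} \label{eq_kernel}
T_{\delta/2}\leq c\,T_\delta,\qquad T_{\delta/2}(x)\leq T_{\delta/2}(y)+c\,\delta^{-1}\|x-y\|\,T_\delta(y).
\end{equation}

Let $\iota_a$ and $\overline\iota_a$ be the contractions with $\partial/\partial z_a$ and $\partial/\partial\overline z_a$, and put $\Lambda:=-i\sum_a\overline\iota_a\iota_a$. A positive $(p,p)$-form at a point is a sum of {\it simple} forms $\bigwedge_{m=1}^p i\theta_m\wedge\overline\theta_m$. Given $a$, a simple form can be written as
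\begin{equation} \label{eq_simple}
S=i\theta_1\wedge\overline\theta_1\wedge S'\quad\mbox{with } S' \mbox{ simple and } \iota_aS'=0.
\end{equation}
Then $-i\overline\iota_a\iota_aS=|\iota_a\theta_1|^2S'$. So $\Lambda$ preserves positivity. Diagonalizing a $(1,1)$-form $\sigma$, we also get
\begin{equation} \label{eq_Lambda}
\Lambda(\sigma^p)\leq pkM\sigma^{p-1}\quad\mbox{if}\quad 0\leq\sigma\leq M\beta.
\end{equation}

\begin{lemma} \label{lemma_potential}
Let $T$ be a positive closed $(p,p)$-current on an open subset of $\C^k$. There are smooth real $(p-1,p-1)$-forms $U_\delta$, defined where $T_{2\delta}$ is, such that
$$T_\delta-T_{\delta/2}=\ddc U_\delta,\qquad \pm U_\delta\leq c\,\delta^2\Lambda T_{2\delta}.$$
Moreover, for every $(1,0)$-form $\theta$ and every $t>0$,
$$\pm2\Re(i\theta\wedge\dbar U_\delta)\leq c\,\delta\big(t\,T_{2\delta}+t^{-1}i\theta\wedge\overline\theta\wedge\Lambda T_{2\delta}\big).$$
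\end{lemma}
\begin{proof}
Write $\partial_a,\dbar_a$ for the partial derivatives and $\Delta:=\sum\partial_a\dbar_a$. The function $\rho-\rho_{1/2}$ is radial with integral $0$. By Newton's theorem, it is equal to $\Delta\kappa$ for a smooth function $\kappa$ vanishing outside $B_1$. Put $\kappa_\delta(z):=\delta^{2-2k}\kappa(z/\delta)$ and $U_\delta:=\Lambda T*\kappa_\delta$. We have
$$\Delta\kappa_\delta=\rho_\delta-\rho_{\delta/2},\qquad |\kappa_\delta|\leq c\,\delta^2\rho_{2\delta},\qquad |\dbar_a\kappa_\delta|\leq c\,\delta\rho_{2\delta}.$$
Since $T$ is closed, Cartan's formula gives $\dbar\Lambda T=-i\sum\dbar_a\iota_aT$ and $\ddc\Lambda T=\Delta T$. The first two assertions follow. We also obtain
$$i\theta\wedge\dbar U_\delta=\sum_a\theta\wedge(\iota_aT*\dbar_a\kappa_\delta).$$
So it is enough to check that, for any positive form $S$ at a point and any $\theta$,
$$2\Re(\theta\wedge\iota_aS)\leq tS+t^{-1}i\theta\wedge\overline\theta\wedge\Lambda S.$$
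Indeed, the sign and the argument of $\dbar_a\kappa_\delta$ can be absorbed in $\theta$. We may take $S$ as in (\ref{eq_simple}). The inequality then follows by expanding $i\zeta\wedge\overline\zeta\wedge S'\geq0$ with $\zeta:=t\theta_1-(\iota_a\theta_1)\theta$.
\end{proof}

\noindent
{\bf $\bullet$ Trace of a positive form.}
Let $S$ be a positive $(p,p)$-form and $\sigma$ a strictly positive $(1,1)$-form at a point. Define
$$\tau(S,\sigma):=\frac{S\wedge\sigma^q}{\sigma^k}.$$
This number is linear and increasing in $S$, and homogeneous of degree $-p$ in $\sigma$.

\begin{lemma} \label{lemma_trace}
The function $\sigma\mapsto\tau(S,\sigma)$ is convex and decreasing. Moreover, $S\leq\binom{k}{p}\tau(S,\sigma)\,\sigma^p$.
\end{lemma}
\begin{proof}
By linearity, we may assume that $S=\bigwedge_{a\leq p}i\,dz_a\wedge d\overline z_a$ in suitable linear coordinates. Let $V:=\{z_1=\cdots=z_p=0\}$, and let $\sigma'(x):=\min_{y\in V}\sigma(x+y)$ be the quotient Hermitian form on $\C^k/V$. Then $\tau(S,\sigma)=q!/(k!\det\sigma')$. The map $\sigma\mapsto\sigma'$ is concave and increasing, and $1/\det$ is convex and decreasing on positive definite matrices. This gives the first assertion. For the second, we can also assume that $\sigma=\beta$. Then $\tau=q!/k!$ and $p!\,S\leq\beta^p$.
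\end{proof}

\section{Energy and subsolutions} \label{sec_energy}

We show here that a subsolution for one smooth form yields a nearby subsolution for another, as soon as the two forms define nearly the same energy. No estimate depends on the size of the forms or of their derivatives.

Let $\Omega\subset B_2$ be a ball. Let $\varphi_-\leq\varphi_+$ be smooth strictly p.s.h. functions on $\C^k$ which are equal outside a compact subset of $\Omega$. Assume that $\omega:=\ddc\varphi_+$ extends to a K\"ahler form on $\P^k$. Define
$$\Fc:=\{w\mbox{ p.s.h. on }\C^k:\ \varphi_-\leq w\leq\varphi_+\}.$$
Let $S$ be a smooth closed real $(p,p)$-form on $\Omega$. For $w$ p.s.h., locally bounded and equal to $\varphi_+$ outside a compact subset of $\Omega$, put
$$E_S(w):=\frac1{q+1}\sum_{m=0}^q\int(w-\varphi_+)\,(\ddc w)^m\wedge\omega^{q-m}\wedge S.$$
The same formula with $S=1$ and $k$ in place of $q$ gives the Aubin--Mabuchi energy $E(w)$. The latter is defined whenever $w-\varphi_+$ is bounded, since this difference is then a bounded $\omega$-p.s.h. function on $\P^k$. Both energies are continuous along decreasing sequences in $\Fc$. When $S$ is positive, integration by parts gives the usual inequalities
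\begin{equation} \label{eq_concave}
\int(w'-w)(\ddc w')^q\wedge S\leq E_S(w')-E_S(w)\leq\int(w'-w)(\ddc w)^q\wedge S,
\end{equation}
and likewise for $E$. In particular, $E$ is increasing.

For a p.s.h. function $u$, let $H_u$ be the absolutely continuous part of $\ddc u$. It is a positive $(1,1)$-form with locally integrable coefficients.

\begin{proposition} \label{prop_step}
Let $S,S'$ be smooth positive closed $(p,p)$-forms on $\Omega$, and let $0<\eta<1$ and $\epsilon>0$. Assume that
\begin{enumerate}
\item[(a)] $\tau(S,\ddc\varphi_+)\leq1-\eta$ and $\tau(S',\ddc\varphi_-)\leq1$ on $\Omega$;
\item[(b)] $|E_{S'}(w)-E_S(w)|\leq\epsilon$ for every $w\in\Fc$.
\end{enumerate}
Then there is $u\in\Fc$ such that, almost everywhere on $\Omega$, the form $H_u$ is strictly positive and $\tau(S',H_u)\leq1$. Moreover, for all $s>0$ and all integers $n\geq1$,
\begin{equation} \label{eq_volume}
\vol\{\varphi_+-u>2s\}\leq c_n\Big(\frac{\epsilon}{\eta\,s^{k+1}}\Big)^n,
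\end{equation}
where $c_n$ depends only on $k$ and $n$.
\end{proposition}

We begin by turning the pointwise hypothesis on $S$ into an inequality between energies.

\begin{lemma} \label{lemma_geodesic}
We have $E_S(w)\geq(1-\eta)E(w)$ for every $w\in\Fc$.
\end{lemma}
\begin{proof}
For $0<s<1$ and $r$ small, the function $\varphi_++s(w-\varphi_+)*\rho_r$ is smooth and strictly p.s.h. It is at most $\varphi_+$, with equality outside a compact subset of $\Omega$. Its energies tend to those of $w$ when $r\to0$ and then $s\to1$. So it is enough to consider a function $w$ with these properties.

Let $(w_t)_{0\leq t\leq1}$ be the weak geodesic with $w_0=\varphi_+$ and $w_1=w$. Thus $W(\zeta,z):=w_{\Re\zeta}(z)$ is the upper envelope of the p.s.h. functions of this form, with $W-\varphi_+$ bounded, whose boundary values are at most $w_0$ and $w_1$. By Chen's theorem \cite{Chen,Blocki}, the function $W-\varphi_+$ is $\Cc^1$ up to the boundary and $(\ddc W)^{k+1}=0$. The constant path $w$ is a competitor in the envelope, and $w_t$ is convex in $t$. Hence $w\leq w_t\leq\varphi_+$. In particular, the functions $w_t-\varphi_+$ are supported in a fixed compact subset of $\Omega$.

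Let $\pi$ be the projection $(\zeta,z)\mapsto\zeta$. Since $S$ is closed and $\omega^{q+1}\wedge S=0$ for degree reasons, the definition of $E_S$ gives
$$(q+1)\,\ddc_\zeta E_S(w_{\Re\zeta})=\pi_*\big((\ddc W)^{q+1}\wedge S\big)\geq0.$$
So $t\mapsto E_S(w_t)$ is convex. In the same way, $t\mapsto E(w_t)$ is affine. Both vanish at $t=0$.

As $t\to0$, the quotient $(w_t-w_0)/t$ converges uniformly to a continuous function $\dot w\leq0$. By (\ref{eq_concave}), the two derivatives at $0$ are $\int\dot w\,\omega^q\wedge S$ and $\int\dot w\,\omega^k$. Using (a), we obtain
$$E_S(w)\geq\int\dot w\,\omega^q\wedge S\geq(1-\eta)\int\dot w\,\omega^k=(1-\eta)E(w). \qedhere$$
\end{proof}

Choose $c_0>0$ such that $c_0\beta^k\leq\frac\eta2\omega^k$ on $\Omega$. For $w\in\Fc$, define
$$F(w):=E_{S'}(w)+c_0\int(w-\varphi_+)\beta^k-E(w).$$
By (\ref{eq_concave}), the middle term is at least $\frac\eta2E(w)$. So (b) and Lemma \ref{lemma_geodesic} give
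\begin{equation} \label{eq_coercive}
F(w)\geq-\frac\eta2E(w)-\epsilon.
\end{equation}
We do not need a minimizer of $F$. The following substitute is an instance of the Br\'ezis--Browder principle \cite{BrezisBrowder}.

\begin{lemma} \label{lemma_descent}
There is $u\in\Fc$ such that $F(u)\leq0$ and $F(w)\geq F(u)$ for all $w\in\Fc$ with $w\leq u$.
\end{lemma}
\begin{proof}
In $\Fc$, write $w\preceq w'$ if $w\leq w'$ and $F(w)\leq F(w')$. Put $u_0:=\varphi_+$ and choose $u_{n+1}\preceq u_n$ such that
$$\int_\Omega u_{n+1}\beta^k\leq2^{-n}+\inf_{w\preceq u_n}\int_\Omega w\beta^k.$$
The sequence decreases to some $u\in\Fc$. Since $F(u)=\lim F(u_n)$, we have $u\preceq u_n$ for all $n$. In particular, $F(u)\leq0$. If $w\preceq u$, then $w\preceq u_n$ for all $n$. Hence $\int_\Omega w\beta^k\geq\int_\Omega u\beta^k$, and $w=u$. The lemma follows.
\end{proof}

\begin{lemma} \label{lemma_subsolution}
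For this function, $H_u$ is strictly positive and $\tau(S',H_u)\leq1$ almost everywhere on $\Omega$.
\end{lemma}
\begin{proof}
Let $\phi\geq0$ be continuous with compact support in $\Omega$. For $t>0$, let $P_t$ be the largest p.s.h. function on $\C^k$ with $P_t\leq u-t\phi$. The differentiability theorem of Berman and Boucksom, see \cite{BB} and \cite[Lemma 4.2]{BBGZ}, says that
$$E(u)-E(P_t)=t\int\phi\,(\ddc u)^k+o(t).$$
The function $u_t:=\max(P_t,\varphi_-)$ belongs to $\Fc$. It satisfies $P_t\leq u_t\leq u$ and $u-u_t\geq\min(t\phi,u-\varphi_-)$. Put $\nu:=(\ddc u)^q\wedge S'+c_0\beta^k$. The inequality $F(u_t)\geq F(u)$ and (\ref{eq_concave}) give
$$E(u)-E(P_t)\geq E(u)-E(u_t)\geq\int(u-u_t)\,d\nu\geq\int\min(t\phi,u-\varphi_-)\,d\nu.$$
Divide by $t$ and let $t\to0$. We obtain $(\ddc u)^k\geq{\bf 1}_{\{u>\varphi_-\}}\nu$ on $\Omega$.

The forms $\ddc(u*\rho_r)$ converge to $H_u$ almost everywhere as $r\to0$. By Fatou's lemma, $(\ddc u)^q\wedge S'\geq H_u^q\wedge S'$. Therefore
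$$(\ddc u)^k\geq g\beta^k,\quad\mbox{where}\quad g\beta^k:={\bf 1}_{\{u>\varphi_-\}}\big(H_u^q\wedge S'+c_0\beta^k\big).$$
We use the mixed Monge--Amp\`ere inequality \cite{Dinew}: if $u$ is bounded p.s.h. with $(\ddc u)^k\geq g\beta^k$, and $\sigma>0$ is a constant form with $\sigma^k=\beta^k$, then $\ddc u\wedge\sigma^{k-1}\geq g^{1/k}\beta^k$. Take absolutely continuous parts, and then the infimum over a countable dense set of forms $\sigma$. This gives $H_u^k\geq g\beta^k$ almost everywhere, which proves the lemma on $\{u>\varphi_-\}$.

It remains to consider the set $\{u=\varphi_-\}$. For $t>0$, it is contained in the open set $\{u<\varphi_-+t\}$. Hence
$$\ddc\max(u,\varphi_-+t)\geq{\bf 1}_{\{u=\varphi_-\}}\ddc\varphi_-.$$
Letting $t\to0$, we get $H_u\geq\ddc\varphi_-$ almost everywhere on this set. We conclude by (a) and Lemma \ref{lemma_trace}.
\end{proof}

\noindent
{\bf End of the proof of Proposition \ref{prop_step}.}
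Put $h:=\varphi_+-u\geq0$. By (\ref{eq_coercive}) and $F(u)\leq0$, we have $-E(u)\leq2\epsilon/\eta$. All the terms defining $E(u)$ have the same sign, so
$$\int h\,(\ddc u)^k\leq2(k+1)\epsilon/\eta.$$
Let $\psi$ be p.s.h. on $B_4$ with $-1\leq\psi\leq0$. The set $\{u<\varphi_+-s+s\psi\}$ contains $\{h>2s\}$ and is contained in $\{h>s\}$. The comparison principle gives
$$s^k\int_{\{h>2s\}}(\ddc\psi)^k\leq\int_{\{h>s\}}(\ddc u)^k\leq\frac{2(k+1)\epsilon}{\eta s}.$$
So the Bedford--Taylor capacity of $\{h>2s\}$ in $B_4$ is at most $2(k+1)\epsilon\,\eta^{-1}s^{-k-1}$. For Borel sets $Y\subset B_2$ and any $n\geq1$, one has $\vol(Y)\leq c_n\capa(Y,B_4)^n$; see \cite{Kolodziej,Zeriahi}. This proves (\ref{eq_volume}).
\hfill $\square$

\section{Scalar potentials} \label{sec_scalar}

Let $T$ be a positive closed $(p,p)$-current on $B_4$, and let $0<\alpha\leq2$. We consider two estimates. The first is
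\begin{equation} \label{eq_ribbon}
\delta^2\int_{Z\cap B_2}\Lambda T_\delta\leq c\,\delta^\alpha\deg Z
\end{equation}
for $0<\delta\leq1/2$ and all algebraic sets $Z\subset\C^k$ of pure dimension $p-1$.

For the second, call {\it admissible} a form
$$\Phi=(w-w')\,\ddc w_1\wedge\ldots\wedge\ddc w_q,$$
where $w,w',w_1,\ldots,w_q$ are smooth p.s.h. functions on $B_4$, of modulus at most $1$, and $w=w'$ outside $B_2$. The estimate is
\begin{equation} \label{eq_test}
|\langle T-T_\delta,\Phi\rangle|\leq c\,\delta^\alpha
\end{equation}
for $0<\delta\leq1/4$ and all admissible forms $\Phi$.

\begin{theorem} \label{th_main}
Let $T$ be a positive closed $(p,p)$-current on a complex manifold of dimension $k$. The following properties are equivalent.
\begin{enumerate}
\item $T$ is a H\"older current.
\item Each point is the center of a chart $B_4$ in which {\rm(\ref{eq_ribbon})} holds for some $\alpha$.
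\item Each point is the center of a chart $B_4$ in which {\rm(\ref{eq_test})} holds for some $\alpha$.
\end{enumerate}
Moreover, if {\rm(\ref{eq_ribbon})} or {\rm(\ref{eq_test})} holds and $0<\gamma<\alpha/(k+1)$, then $T\leq(\ddc u)^p$ on $B_1$ for a p.s.h. function $u$ of class $\Cc^\gamma$.
\end{theorem}

The main point is that 3 implies 1. We prove a more precise statement, which will be needed in Section \ref{sec_extension}. From now on, $\delta_j:=2^{-j}$ and $R_j:=T_{\delta_j}$.

\begin{proposition} \label{prop_scales}
Assume {\rm(\ref{eq_test})}, and let $0<\gamma<\alpha/(k+1)$. Then there is a sequence $(v_j)_{j\geq2}$ of smooth p.s.h. functions on $B_1$, bounded in $\Cc^\gamma$, such that
\begin{equation} \label{eq_scales}
R_j\leq(\ddc v_j)^p\qquad\mbox{and}\qquad\delta_j^2\Lambda R_j\leq c\,\delta_j^\gamma(\ddc v_j)^{p-1}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\gamma'$ with $\gamma<\gamma'<\alpha/(k+1)$, and put $a_j:=1+1/j$. We construct by induction smooth strictly p.s.h. functions $v_j$ on $B_{a_j}$ with
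$$\tau(R_j,\ddc v_j)\leq1.$$
Let $N_j:=1+\|v_j\|_{\Cc^\gamma(B_{a_j})}$, and let $M_j$ be the least constant such that $\ddc v_j\leq M_j\beta$. We will show that
\begin{equation} \label{eq_recursion}
N_{j+1}\leq(1+cj^{-2})N_j,\qquad M_{j+1}\leq(1+cj^{-2})\big(M_j+cN_j\delta_j^{\gamma-2}\big),
\end{equation}
with $c$ independent of $j$. It follows that $N_j$ is bounded and that $M_j\leq c\,\delta_j^{\gamma-2}$. After multiplying all the $v_j$ by a constant, (\ref{eq_scales}) is then a consequence of Lemma \ref{lemma_trace} and (\ref{eq_Lambda}).

Take for $v_2$ a large multiple of $\|z\|^2$. Suppose that $v:=v_j$ is constructed, and write
$$N:=N_j,\qquad\delta:=\delta_j,\qquad\eta:=j^{-2},\qquad\lambda:=\frac{1+\eta}{1-\eta}.$$
Define
$$S:=(1-\eta)R_j,\qquad S':=\lambda^{-1}(R_{j+1}+\eta R_j).$$
Then $S'-S=\lambda^{-1}(R_{j+1}-R_j)$. By (\ref{eq_kernel}), there is $b\geq1$, independent of $j$, such that $S'\leq bR_j$.

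\medskip

\noindent
{\it The obstacles.} Put $r_m:=a_{j+1}+m/(5j(j+1))$ for $1\leq m\leq4$, so that $a_{j+1}<r_1<\cdots<r_4<a_j$. On $B_{a_j}$, define
$$\psi_-:=bv+3bNj(j+1)\big(\|z\|^2-r_2^2\big),\qquad\psi_+:=\rmax(v,\psi_-).$$
We have $\psi_-\leq v-1$ on $B_{r_1}$ and $\psi_-\geq v+1$ outside $B_{r_3}$. Hence $\psi_+=v$ on $B_{r_1}$ and $\psi_+=\psi_-$ outside $B_{r_3}$. Moreover,
$$\psi_-\leq\psi_+,\qquad|\psi_\pm|\leq cNj^2,\qquad\ddc\psi_-\geq b\,\ddc v,\qquad\ddc\psi_+\geq\ddc v.$$
Apply (\ref{eq_star}) to both functions, with the radii $r_4<a_j$ and the same $\ell$. Put $\varphi_\pm:=\psi_\pm^*$ and $\Omega:=B_{r_4}$. We are in the setting of Section \ref{sec_energy}, and $|\varphi_\pm|\leq cNj^4$ on $B_5$. Hypothesis (a) of Proposition \ref{prop_step} holds because, on $\Omega$,
$$\tau(S,\ddc\varphi_+)\leq(1-\eta)\,\tau(R_j,\ddc v),\qquad\tau(S',\ddc\varphi_-)\leq b^{1-p}\,\tau(R_j,\ddc v).$$

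\noindent
{\it The energies.} Let $w\in\Fc$. The convolutions of $w$ and $\varphi_+$ at a small scale agree outside $B_2$ and are bounded by $cNj^4$ on $B_4$. So each term of $E_{S'}(w)-E_S(w)$ is a limit of numbers $\langle R_{j+1}-R_j,\Phi\rangle$, with $\Phi$ admissible, multiplied by a factor at most $(cNj^4)^{q+1}$. Since $q+1\leq k$, the estimate (\ref{eq_test}) gives hypothesis (b) with
$$\epsilon:=c\,(Nj^4)^k\delta^\alpha.$$
Let $u$ be given by Proposition \ref{prop_step}. Put $h:=\varphi_+-u$ and $s:=N\delta^{\gamma'}$. Then $0\leq h\leq cNj^2$. As $N\geq1$, we have
\begin{equation} \label{eq_bad_set}
\vol\{h>2s\}\leq c_n\big(c\,j^{4k+2}\delta^{\alpha-(k+1)\gamma'}\big)^n\quad\mbox{for every } n.
\end{equation}

\noindent
{\it The new function.} Put $r:=c_1\eta\delta$, where $0<c_1\leq1/2$ is a small constant independent of $j$. Then $r<r_1-a_{j+1}$. By (\ref{eq_kernel}), if $c_1$ is small enough,
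$$R_{j+1}(x)\leq\lambda S'(y)\quad\mbox{for } x\in B_{a_{j+1}} \mbox{ and } \|y-x\|\leq r.$$
So $\tau(R_{j+1}(x),H_u(y))\leq\lambda$ for almost all such $y$. We also have $\ddc(u*\rho_r)\geq H_u*\rho_r>0$. Lemma \ref{lemma_trace} and Jensen's inequality give $\tau(R_{j+1},\ddc(u*\rho_r))\leq\lambda$ on $B_{a_{j+1}}$. Therefore the function
$$v_{j+1}:=\lambda\,u*\rho_r=\lambda\,(v*\rho_r-h*\rho_r)$$
is smooth and strictly p.s.h. on $B_{a_{j+1}}$, and $\tau(R_{j+1},\ddc v_{j+1})\leq1$.

It remains to prove (\ref{eq_recursion}). The mean of $h$ on any ball of radius $r$ is at most
$$2s+cNj^2r^{-2k}\,\vol\{h>2s\}.$$
The exponent $\alpha-(k+1)\gamma'$ is positive, and powers of $j$ are negligible with respect to powers of $1/\delta$. So (\ref{eq_bad_set}), with $n$ large and independent of $j$, shows that this mean is at most $cN\delta^{\gamma'}$. Hence the derivatives of order $m\leq2$ of $h*\rho_r$ are bounded by $cN\delta^{\gamma'}r^{-m}$. Since $\gamma'>\gamma$, we deduce that
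$$\|h*\rho_r\|_{\Cc^\gamma}\leq cN\delta^{\gamma'}r^{-\gamma}\leq cNj^{-2},\qquad\pm\ddc(h*\rho_r)\leq cN\delta^{\gamma-2}\beta.$$
Convolution increases neither the $\Cc^\gamma$ norm of $v$ nor the upper bound for $\ddc v$. Finally, $\lambda\leq1+cj^{-2}$. This gives (\ref{eq_recursion}).
\end{proof}

\begin{lemma} \label{lemma_ribbon_test}
The estimate {\rm(\ref{eq_ribbon})} implies {\rm(\ref{eq_test})}, with the same exponent.
\end{lemma}
\begin{proof}
Let $\Phi$ be admissible. Put $W:=(w+w'+w_1+\cdots+w_q+\|z\|^2)^*$, using the radii $2<3$ in (\ref{eq_star}). By Lemma \ref{lemma_potential},
$$|\langle T_\delta-T_{\delta/2},\Phi\rangle|=\Big|\int U_\delta\wedge\ddc\Phi\Big|\leq c\,\delta^2\int_{B_2}\Lambda T_{2\delta}\wedge(\ddc W)^{q+1}.$$
The form $\ddc W$ is a K\"ahler form on $\P^k$, and its class does not depend on $\Phi$. By Tian's theorem \cite{Tian}, it is, up to a fixed factor, the uniform limit of forms $n^{-1}\Theta_n^*\omega_{\rm FS}$. Here $\Theta_n$ is the embedding given by a suitable basis of the homogeneous polynomials of degree $n$. By Crofton's formula, $(n^{-1}\Theta_n^*\omega_{\rm FS})^{q+1}$ is an average of currents $[Z]/\deg Z$ with $Z$ algebraic of pure dimension $p-1$. So the last expression is at most $c\,\delta^\alpha$. We conclude by summing over the scales $\delta,\delta/2,\delta/4,\ldots$
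\end{proof}

\begin{lemma} \label{lemma_holder_ribbon}
Let $u$ be p.s.h. and locally H\"older continuous on $\C^k$. If $T\leq(\ddc u)^p$ on $B_3$, then {\rm(\ref{eq_ribbon})} holds for some $\alpha>0$.
\end{lemma}
\begin{proof}
Since $\Lambda$ preserves positivity, we can take $T=(\ddc u)^p$. The constants below depend only on the H\"older exponent $\gamma$ of $u$ and on its $\Cc^\gamma$ norm on a large ball. So we can also assume that $u$ is smooth.

We work on $Z\times\C^k$ with variables $(y,\xi)$. A tilde denotes the pull-back by $(y,\xi)\mapsto y+\xi$, and $\beta_\xi:=\ddc\|\xi\|^2$. Expanding $\widetilde T$ in the differentials $dy$ and $d\xi$, we find on $Z\times\C^k$
$$\widetilde T\wedge\beta_\xi^{k-1}=k^{-1}(\Lambda T)(y+\xi)\wedge\beta_\xi^k,$$
where $(\Lambda T)(y+\xi)$ is considered as a form in $dy$. Define
$$\psi:=\log(\|\xi\|^2+\delta^2),\qquad g:=\max(\psi,\log4\delta^2)-\psi.$$
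Let $\chi(y)\geq0$ be a smooth function with compact support in $B_3$, equal to $1$ on $B_2$. For $0\leq m\leq p$, put
$$I_m:=\frac1{\deg Z}\int_{Z\times\C^k}\chi g\,(\ddc\widetilde u)^m\wedge\widetilde\beta^{p-m}\wedge(\ddc\psi)^{k-1}.$$
On $\{\|\xi\|\leq\delta\}$ we have $g\geq\log2$ and $\ddc\psi\geq\beta_\xi/(4\delta^2)$. So the left hand side of (\ref{eq_ribbon}) is at most $cI_p\deg Z$.

The mass of $[Z]$ on a fixed ball is at most $c\deg Z$. Moreover, $0\leq g\leq\log4$, the function $g$ vanishes for $\|\xi\|\geq2\delta$, and $\ddc\psi\leq\delta^{-2}\beta_\xi$. Hence $I_0\leq c\,\delta^2$.

Let $m\geq1$ and $0<r\leq1$. In one factor of $I_m$, write $u=u*\rho_r+(u-u*\rho_r)$. The first part contributes at most $cr^{-2}I_{m-1}$. In the second part, we integrate by parts to move $\ddc$ onto $\chi g$. Put $L:=|\log\delta|$. On $B_4\times B_2$, both $\chi$ and $g$ are differences of non-negative p.s.h. functions bounded by $cL$. The identity $2ab=(a+b)^2-a^2-b^2$ shows that $\chi g$ is a difference of p.s.h. functions bounded by $cL^2$. Since $|u-u*\rho_r|\leq cr^\gamma$ and $|\psi|\leq cL$, the CLN inequality gives
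$$I_m\leq c\big(r^{-2}I_{m-1}+r^\gamma L^{k+1}\big).$$
If $I_{m-1}\leq c\,\delta^a$ with $a>0$, we take $r=\delta^{a/4}$ and find that $I_m$ is also bounded by a constant times a positive power of $\delta$. The lemma follows by induction.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
Lemma \ref{lemma_holder_ribbon} and (\ref{eq_star}) show that 1 implies 2. Lemma \ref{lemma_ribbon_test} shows that 2 implies 3. Assume (\ref{eq_test}). A subsequence of the $v_j$ in Proposition \ref{prop_scales} converges uniformly on $B_1$ to a p.s.h. function $u$ of class $\Cc^\gamma$. Since $R_j\to T$, we get $T\leq(\ddc u)^p$.
\hfill $\square$

\begin{remark} \label{rk_wedge} \rm
Let $T$ and $u$ be as above, and let $S$ be any positive closed $(s,s)$-current on $B_1$ with $s\leq q$. By Lemma \ref{lemma_potential}, (\ref{eq_scales}) and the CLN inequality, $U_{\delta_j}\wedge S$ has mass $O(\delta_j^\gamma)$ on compact sets. The estimate is uniform for $S$ of bounded mass. So $R_j\wedge S$ converges to a current $T\wedge S$ which depends continuously on $S$. Approximating $S$ by smooth forms, we obtain
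$$0\leq T\wedge S\leq(\ddc u)^p\wedge S.$$
The existence of such a product is known under weaker hypotheses \cite{DS10,DNV,Ahn}. The inequality reduces its estimates to those of Bedford--Taylor theory. When $T$ is vertical and $S$ is horizontal, the product agrees with that of \cite{DS06}, which is a limit of measures $T\wedge S_n$ with $S_n$ smooth and $S_n\to S$.
\end{remark}

\section{Extension of currents} \label{sec_extension}

We now use the functions $v_j$ to correct the error created by cutting off a potential. Cutting off and correcting is also the scheme of \cite{Demailly85}.

\begin{theorem} \label{th_extension}
Let $T$ be a H\"older $(p,p)$-current on a convex domain $\Omega\subset\C^k$, and let $K$ be a compact subset of $\Omega$. Then there is a H\"older $(p,p)$-current on $\P^k$ which is equal to $T$ near $K$ and is smooth outside a compact subset of $\Omega$.
\end{theorem}
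\begin{proof}
We can assume that $K$ is convex. Choose convex open sets with $K\subset\Omega_1\Subset\Omega_2\Subset\Omega$.

Cover $\overline\Omega_2$ by finitely many balls of radius $2^{-n-1}$, with $n$ so large that the concentric balls of radius $2^{-n+2}$ are relatively compact in $\Omega$. After a dilation by $2^n$, Lemmas \ref{lemma_holder_ribbon} and \ref{lemma_ribbon_test} and Proposition \ref{prop_scales} apply in each of the large balls. The dilation only shifts the index $j$. Extend the resulting functions by (\ref{eq_star}), with constants independent of $j$, and add them. We obtain $\gamma>0$, an integer $j_0$ and smooth p.s.h. functions $v_j$ on $\C^k$, for $j\geq j_0$, with three properties:
\begin{itemize}
\item they satisfy (\ref{eq_scales}) on $\Omega_2$;
\item they are locally bounded in $\Cc^\gamma$, uniformly in $j$;
\item outside a fixed compact subset of $\Omega$, they do not depend on $j$.
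\end{itemize}

The form $R_{j_0+1}$ is smooth and closed on the convex set $\Omega_2$. So it is equal there to $\ddc V$ for a smooth real form $V$. Put
$$U:=V-\sum_{j>j_0}U_{\delta_j}.$$
By Lemma \ref{lemma_potential} and (\ref{eq_scales}), we have $\pm U_{\delta_j}\leq c\,\delta_j^\gamma(\ddc v_{j-1})^{p-1}$. The CLN inequality shows that the series converges in mass. Thus $\ddc U=T$ on $\Omega_2$.

Let $0\leq\chi\leq1$ be a smooth function with compact support in $\Omega_2$, equal to $1$ near $\overline\Omega_1$. Consider the error
$$Q:=\ddc(\chi U)-\chi T,$$
which is supported in $\Omega_2\setminus\overline\Omega_1$. Up to sign, the contribution of $U_{\delta_j}$ to $Q$ is
$$Q_j:=\ddc\chi\wedge U_{\delta_j}+2\Re\big(i\partial\chi\wedge\dbar U_{\delta_j}\big).$$
Apply Lemma \ref{lemma_potential} with $\theta=\partial\chi$ and $t=\delta_j^{\gamma/2-1}$, and then (\ref{eq_scales}). We get
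$$\pm Q_j\leq c\big(\delta_j^{\gamma/2}R_{j-1}+\delta_j^{2-\gamma/2}\beta\wedge\Lambda R_{j-1}\big)\leq c\,\delta_j^{\gamma/2}(\ddc v_{j-1}+\beta)^p.$$
The contribution of $V$ is a smooth form with compact support. Therefore, if $A$ is large, the function
$$W:=A\Big(\|z\|^2+\sum_{j>j_0}\delta_j^{\gamma/(2p)}\big(v_{j-1}+\|z\|^2\big)\Big)$$
satisfies $\pm Q\leq(\ddc W)^p$. This function is p.s.h., locally H\"older continuous, and smooth outside a compact subset of $\Omega$.

Let $\phi$ be a smooth convex function on $\C^k$, negative on $K$ and positive outside $\Omega_1$. For $A'$ large, $\rmax(0,W+A'\phi)$ vanishes near $K$ and is equal to $W+A'\phi$ on $\Omega_2\setminus\overline\Omega_1$. Modify this function by (\ref{eq_star}) outside a ball containing $\overline\Omega_2$, and call the result $G$. Then $\ddc G$ extends to a positive closed current on $\P^k$ with H\"older continuous local potentials, which is smooth outside a compact subset of $\Omega$. Since $G-W$ is p.s.h. near the support of $Q$, we have $\pm Q\leq(\ddc G)^p$ on $\P^k$.

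Define
$$T':=\ddc(\chi U)+(\ddc G)^p.$$
This current is closed, and
$$\chi T\leq T'\leq\chi T+2(\ddc G)^p.$$
So it is a H\"older current. It is equal to $T$ near $K$, and to $(\ddc G)^p$ outside the support of $\chi$.
\end{proof}

\begin{remark} \rm
Any positive closed $(p,p)$-current has mass $O(r^{2q})$ in small balls of radius $r$. Theorem \ref{th_extension} allows currents which almost reach this bound. For instance, $(\ddc\|z'\|^\epsilon)^p$, with $z'=(z_1,\ldots,z_p)$ and $\epsilon>0$, has mass of order $r^{2q+p\epsilon}$ in $B_r$. On the other hand, let $\Omega$ be bounded and let $T$ be the current of integration on an analytic set of positive dimension which meets $K$. Then $T$ has no positive closed extension from a neighbourhood of $K$ which is smooth outside a compact subset of $\Omega$. Indeed, by Siu's theorem, $\Omega$ would contain a compact analytic set of positive dimension.
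\end{remark}

\section{Super-potentials and Green currents} \label{sec_green}

In this last section we check the estimate (\ref{eq_test}) for the currents which occur in dynamics.

\bigskip

\noindent
{\bf $\bullet$ Compact K\"ahler manifolds.}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $k$. Denote by $\|\cdot\|_{-l}$ the norm on currents which is dual to the $\Cc^l$ norm. If $R$ is a difference of two positive closed currents, let $\|R\|_*$ be the least possible sum of their masses.

Let $T$ be a positive closed $(p,p)$-current, and let $\theta$ be a smooth closed form in its class. The super-potential of $T$ is given on smooth exact forms by $\ddc\Psi\mapsto\langle T-\theta,\Psi\rangle$. It is {\it H\"older continuous} if there are $c,\alpha>0$ such that
\begin{equation} \label{eq_sp}
|\langle T-\theta,\Psi\rangle|\leq c\,\|\ddc\Psi\|_{-3}^\alpha
\end{equation}
for all smooth real $(q,q)$-forms $\Psi$ with $\|\ddc\Psi\|_*\leq1$. By interpolation, the index $3$ can be replaced by any positive one \cite{DS10}.

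\begin{theorem} \label{th_kahler}
A positive closed $(p,p)$-current $T$ on $X$ has H\"older continuous super-potentials if and only if it is a H\"older current. In this case, there are $A>0$ and a H\"older continuous function $u$ on $X$ such that $A\omega+\ddc u\geq0$ and
$$T\leq(A\omega+\ddc u)^p.$$
\end{theorem}
\begin{proof}
We first make an observation. Let $w$ be a bounded p.s.h. function on the ball $B_{7/2}$ of a chart $B_4$. Form $w^*$ with the radii $3<7/2$, and multiply it by a fixed cut-off function supported in $B_4$ and equal to $1$ on $B_{7/2}$. We get a function $\widehat w$ on $X$, equal to $w$ on $B_3$, such that $A\omega+\ddc\widehat w\geq0$. The constant $A$ depends only on the chart and on a bound for $|w|$.

If $T$ is a H\"older current, we obtain $A$ and $u$ by adding finitely many such functions. The current $A\omega+\ddc u$ has H\"older continuous super-potentials, and this property is stable under wedge products \cite{DS10}. It also passes from a positive closed current to any smaller one \cite{DNV}. So it holds for $T$.

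Conversely, assume (\ref{eq_sp}); we can take $\alpha\leq1$. Consider a chart $B_4$ which is relatively compact in a larger one, an admissible form $\Phi$, and $\delta\leq1/4$. We have $\langle T-T_\delta,\Phi\rangle=\langle T,\Psi\rangle$ with $\Psi:=\Phi-\Phi*\rho_\delta$. By the CLN inequality, the mass of $\Phi$ is bounded. Hence $\|\Psi\|_{-1}\leq c\,\delta$, and therefore
$$|\langle\theta,\Psi\rangle|\leq c\,\delta,\qquad\|\ddc\Psi\|_{-3}\leq c\,\delta.$$
Put $W:=w+w'+w_1+\cdots+w_q$. Then $\pm\ddc\Phi\leq(A\omega+\ddc\widehat W)^{q+1}$ on $X$, with $A$ independent of $\Phi$. So $\|\ddc\Phi\|_*\leq c$. The same argument applies to the translates of $\Phi$ by vectors of length at most $1/4$. Thus $\|\ddc\Psi\|_*\leq c$, and (\ref{eq_sp}) gives (\ref{eq_test}). We conclude by Theorem \ref{th_main}.
\end{proof}

Let $f$ be an automorphism of $X$ whose dynamical degrees satisfy $d_{p-1}<d_p$. Dinh and Sibony showed that its Green $(p,p)$-currents have H\"older continuous super-potentials \cite{DS10}. By Theorem \ref{th_kahler}, each of them is bounded by $(A\omega+\ddc u)^p$ for a single H\"older continuous function $u$.

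\bigskip

\noindent
{\bf $\bullet$ Horizontal-like maps.}
Let $D=M\times N\subset\C^p\times\C^q$ be a bounded convex domain, with $p,q\geq1$. Let $f$ be an invertible horizontal-like map on $D$, of main dynamical degree $d$; see \cite{DS06}. Choose convex open sets $M''\Subset M$ and $N''\Subset N$ such that $f^{-1}(D)\subset M''\times N$ and $f(D)\subset M\times N''$. The Green current $T_+$ has bidegree $(p,p)$, is supported in $\bigcap_{n\geq1}f^{-n}(D)$, and satisfies $f^*T_+=d\,T_+$. The Green current $T_-$ of $f^{-1}$ has bidegree $(q,q)$.

Assume that $d$ is strictly larger than the other dynamical degrees of $f$, as defined in \cite{DNS}. Bianchi, Dinh and Rakhimov proved that $T_\pm$ then have H\"older continuous super-potentials \cite{BDR}. We use their result in the following form. There are $c,\alpha>0$ such that
\begin{equation} \label{eq_bdr}
|\langle T_+,\Psi\rangle|\leq c\,\|\Psi\|_{-1}^\alpha
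\end{equation}
whenever $\Psi$ has compact support in $M''\times N''$ and can be written as $\Psi^+-\Psi^-$. Here $\Psi^\pm$ are smooth negative $(q,q)$-forms on $D$, supported in $M\times N''$, such that $\ddc\Psi^\pm\geq0$ and such that $\Psi^\pm$ and $\ddc\Psi^\pm$ have mass at most $1$.

\begin{theorem} \label{th_green}
Let $f$ be as above, and let $K$ be a compact subset of $D$. There is a p.s.h. function $G$, locally H\"older continuous on $\C^k$, such that
$$T_+\leq(\ddc G)^p\qquad\mbox{and}\qquad T_-\leq(\ddc G)^q$$
near $K$. Moreover, $T_+$ and $T_-$ agree near $K$ with positive closed currents on $\P^k$ which have H\"older continuous super-potentials and are smooth outside $D$.
\end{theorem}
\begin{proof}
By Theorems \ref{th_extension} and \ref{th_kahler}, and by symmetry, it is enough to show that $T_+$ is a H\"older current. The map $f$ sends a neighbourhood of $\supp(T_+)$ biholomorphically into $M''\times N''$. By invariance, we only need to consider a point of $M''\times N''$. After a translation and a dilation, we can assume that this point is $0$ and that $M''\times N''$ contains the closed polydisc of radius $5$. Let $\widetilde D$ be the $1$-neighbourhood of $D$.

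Let $\Phi$ be an admissible form. Extend $w,w',w_1,\ldots,w_q$ by (\ref{eq_star}), with the radii $3<4$ and the same $\ell$. The extensions are bounded on $\widetilde D$ by a constant $C$ independent of $\Phi$. For a large constant $A$, define on $\widetilde D$
$$\widetilde w_m:=\rmax\Big(w_m^*,\,A\log\frac{|z_{p+m}|}3\Big),\qquad S:=\ddc\widetilde w_1\wedge\ldots\wedge\ddc\widetilde w_q.$$
The function $\widetilde w_m$ is smooth, p.s.h. and uniformly bounded. It is equal to $w_m$ on $B_{5/2}$ and is pluriharmonic where $|z_{p+m}|>4$. So $S$ is a positive closed form supported in $\{|z_{p+1}|\leq4,\ldots,|z_k|\leq4\}$. We have
$$\Phi=\Phi_1-\Phi_2,\quad\mbox{where}\quad\Phi_1:=(w^*-C)S,\quad\Phi_2:=(w'^*-C)S.$$
The forms $\Phi_1,\Phi_2$ are negative and their $\ddc$ is positive. By the CLN inequality, all these forms have uniformly bounded mass on compact subsets of $\widetilde D$.

For $\delta\leq1/4$, write
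$$\Psi:=\Phi-\Phi*\rho_\delta=(\Phi_1+\Phi_2*\rho_\delta)-(\Phi_2+\Phi_1*\rho_\delta).$$
After division by a fixed constant, $\Psi$ is a form to which (\ref{eq_bdr}) applies. Since $\|\Psi\|_{-1}\leq c\,\delta$, we obtain (\ref{eq_test}) for $T_+$. Theorem \ref{th_main} completes the proof.
\end{proof}

\begin{remark} \rm
Taking $K$ large and using Remark \ref{rk_wedge}, we get $T_+\wedge T_-\leq(\ddc G)^k$. So the regularity of the equilibrium measure obtained in \cite{BDR} is accounted for by one function which controls both Green currents. Some hypothesis on $f$ is needed. For the product of a horizontal-like map with the map $t\mapsto2t$ of the unit disc, $T_+$ is carried by the hypersurface $\{t=0\}$. It is then not a H\"older current, since $(\ddc u)^p$ has no mass on pluripolar sets when $u$ is locally bounded.
\end{remark}

\end{document}
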